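# Brauer groups of $p$-adic Stein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a finite-dimensional rigid analytic Stein space $X$ over $\mathbf C_p$ or over a finite extension of $\mathbf Q_p$, every torsion class in $\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ comes from an Azumaya algebra over $\mathcal O(X)$. Over an arbitrary non-archimedean field of characteristic $0$, this holds for a given class exactly when its indices at the Berkovich points are bounded, and it can fail. On a smooth Stein surface over $\mathbf C_p$, the degree of the algebra can be taken equal to the order of the class. As applications, we compare the étale cohomology of $X$ and of $\operatorname{Spec}\mathcal O(X)$ up to degree $2$, and we determine the Brauer group of the Drinfeld symmetric space.

**Contents**

1. Introduction
2. Azumaya algebras on Stein spaces
3. Gluing twisted bundles
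4. A local-global principle on affinoids
5. On the index over completed residue fields
6. Period and index on Stein surfaces
7. Necessity of the hypotheses

## 1. Introduction

The purpose of this paper is to determine the geometric content of the group $\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ when $X$ is a rigid analytic Stein space. Gilles and Junger [GJ26] computed the $\mathbb G_m$-cohomology of the affine space, the torus and the Drinfeld symmetric space. One of their motivations is that, in algebraic geometry, classes of degree $2$ are related to Azumaya algebras and Severi–Brauer varieties. The groups they find are very large, and it is not clear which of their elements have such an interpretation. This is Grothendieck's question on the Brauer group, and we answer it for all Stein spaces of finite dimension in characteristic $0$.

Let us first recall the algebraic result.

**Theorem 1.1** (Gabber, [Gab81], [dJ]). *On an affine scheme, and more generally on a quasi-compact separated scheme with an ample line bundle, every torsion class in $\mathrm H^2_{\text{ét}}(-,\mathbb G_m)$ is the class of an Azumaya algebra.*

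Together with Huber's comparison theorem and the Kummer sequence, this settles the case of affinoids. On a Stein space $X=\bigcup_m X_m$ it gives an algebra on each $X_m$, but with no bound on the degrees and no compatibility between the algebras.

For complex Stein spaces, Benoist and Hotchkiss [BH26] solve the problem by reducing it to topology through Grauert's Oka principle. Here the situation is different. A class $\alpha$ has a value $\alpha(x)\in\operatorname{Br}(\mathcal H(x))$ at each point $x$ of the Berkovich space $|X|$, this value is often non-zero, and the answer depends on the arithmetic of the base field $K$. We consider the following hypothesis.

**(H)** The field $K$ is a finite extension of $\mathbf Q_p$, or it is a $C_e$-field for some $e\ge0$.

It holds if $K$ is algebraically closed, or discretely valued with algebraically closed residue field. Our main result is the following.

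**Theorem 1.2.** *Assume* (H), *and let $X$ be a quasi-Stein space over $K$ of dimension at most $d$. Then*
$$\operatorname{Br}(\mathcal O(X))\xrightarrow{\ \sim\ }\operatorname{Br}(X)=\mathrm H^2_{\text{ét}}(X,\mathbb G_m)_{\rm tors}.$$
*Moreover, every class killed by $n$ is represented by an Azumaya algebra whose degree divides a power of $n$ and depends only on $n$, $d$ and $K$.*

We deduce it from a local-global principle which needs no hypothesis on the arithmetic of $K$.

**Theorem 1.3.** *Let $X$ be a finite-dimensional quasi-Stein space over a non-archimedean field of characteristic $0$. A class $\alpha\in\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ lies in $\operatorname{Br}(X)$ if and only if it is torsion and the indices of the classes $\alpha(x)$, for $x\in|X|$, are bounded.*

The degrees given by the proof are very large. For surfaces we obtain the optimal one, in analogy with de Jong's period-index theorem [dJ04] and with Benoist's work on complex Stein surfaces [Ben24].

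**Theorem 1.4.** *Let $X$ be a smooth quasi-Stein surface over an algebraically closed non-archimedean field of characteristic $0$. Every class of order $n$ in $\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ is the class of an Azumaya algebra of degree $n$.*

**Remark 1.5.**

- In Theorems 1.2 and 1.3 the space may be singular or non-reduced. In all three theorems the order of the class may be divisible by the residue characteristic.
- Theorem 1.2 applies to all the coverings in the Drinfeld and Lubin–Tate towers. For the Drinfeld space itself we get $\operatorname{Br}(\mathbb H^d)[n]\simeq \mathrm{Sp}_2(\mathbf Z/n)^*(-1)$ (Corollary 2.6).
- It follows that $X$ and $\operatorname{Spec}\mathcal O(X)$ have the same cohomology with constructible coefficients up to degree $2$ (Corollary 2.4), and that Gabber's theorem holds for projective families over $X$ (Corollary 2.5).
- Without (H), Theorem 1.2 fails for a smooth connected Stein curve. Also, the word "torsion" cannot be removed, even for smooth affinoids over $\mathbf C_p$ (Section 7).
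- We do not prove a comparison in all degrees, as Benoist [Ben26] does over the complex numbers. Such a statement would imply a uniform splitting bound in Galois cohomology which seems to be unknown (Remark 7.3).

Let us explain the strategy. An Azumaya algebra of class $\alpha$ is the endomorphism algebra of an $\alpha$-twisted vector bundle. Suppose that an affinoid $U$ carries a twisted bundle of rank $r$. By extracting an $n$-th root in the Grothendieck ring, we produce a twisted bundle of an explicit larger rank whose isomorphism class is *independent of the initial bundle* and compatible with restriction. We can then glue along a chain of affinoids of any length, at the cost of increasing the rank only once. The use of $K_0$ and of stability theorems to glue Azumaya algebras goes back to Gabber [Gab81]. What matters here is that the cost does not depend on the number of pieces.

We apply this gluing $d+1$ times. An affinoid of dimension $d$ is finite over a polydisc, which is an iterated fibration in discs. A covering of a disc can be refined along the level sets of the absolute value of a single polynomial, and these level sets form a chain. Thus $d$ gluings lead from points to affinoids, and a last one leads from affinoids to $X$. For function fields of curves, local-global principles for the index were obtained by patching in [HHK09] and [Meh19].

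It remains to bound the index over the fields $\mathcal H(x)$. An argument of Matzri [Mat16] reduces this to finding zeros of diagonal forms. We find them by the Tsen–Lang method, combined in the $p$-adic case with a Chevalley-type theorem modulo prime powers in the style of Schanuel [Sch74].

In Section 2 we introduce twisted bundles, state the main theorem in a precise form and derive its applications. The three following sections contain its proof: the gluing, the passage from points to affinoids, and the bound at the points. Section 6 treats surfaces and Section 7 gives the counterexamples.

**Notation and conventions.** The field $K$ has characteristic $0$ and is complete for a non-trivial non-archimedean absolute value. We fix $\varpi\in K$ with $0<|\varpi|<1$, and we write $C$ for $K$ when it is algebraically closed. A field is $C_e$ if every form of degree $\ell$ in more than $\ell^e$ variables has a non-trivial zero.

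Rigid spaces are separated, and étale cohomology is that of [Hub96]. We regard open subsets of $|X|$ as admissible opens of $X$. The closed unit polydisc is denoted by $\mathbf B^d$.

A space $X$ is *quasi-Stein* if it has an admissible covering by an increasing sequence of affinoids $X_m$ such that the maps $\mathcal O(X_{m+1})\to\mathcal O(X_m)$ have dense image. Affinoids and Stein spaces are quasi-Stein. By [Kie67, Satz 2.4], a coherent sheaf $\mathcal F$ on such a space is acyclic, and the Fréchet space $\mathcal F(X)$ has dense image in each $\mathcal F(X_m)$.

We write $\operatorname{Br}(X)\subset\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ for the group of classes of Azumaya algebras of constant degree. The class of an algebra of degree $r$ is killed by $r$.

## 2. Azumaya algebras on Stein spaces

### 2.1. Twisted bundles

Fix $n\ge2$ and a class $\alpha\in\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ killed by $n$. Lift it to $\beta\in\mathrm H^2_{\text{ét}}(X,\mu_n)$, and choose a $\mu_n$-gerbe $\mathcal G$ of class $\beta$. A *twisted bundle of weight* $k\in\mathbf Z/n$ on an open $U\subset X$ is a vector bundle on $\mathcal G|_U$ on which $\mu_n$ acts through the $k$-th power of the tautological character. The weight is $1$ unless we say otherwise. We use the following standard facts (see [dJ] and [Lie08, §3.1]).

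- Twisted bundles glue, and étale locally they are ordinary vector bundles.
- Weights add under tensor product, and bundles of weight $0$ are the vector bundles on $U$. In particular $\mathcal Hom(E,F)$ is a vector bundle on $U$ when $E$ and $F$ have the same weight.
- The class $\alpha|_U$ is represented by an Azumaya algebra of degree $r$ if and only if $U$ carries a twisted bundle $E$ of rank $r$. The algebra is $\mathcal End(E)$.

We call a morphism $E\to F$ an *embedding* if it is injective on all geometric fibres. Its cokernel is then a twisted bundle. On a quasi-Stein space every embedding splits, because coherent sheaves are acyclic. The next lemma is a version of Serre's general position argument.

**Lemma 2.1.** *Let $U$ be quasi-Stein of dimension at most $d$. Let $E,F$ be twisted bundles on $U$ of the same weight and of ranks $e,f$, with $f-e\ge d$. Then the embeddings form a dense subset of $\operatorname{Hom}(E,F)$, which is open if $U$ is affinoid.*

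*Proof.* Assume first that $U=\operatorname{Sp}A$. A morphism $\varphi$ is an embedding if and only if the section $\wedge^e\varphi$ of the vector bundle $\mathcal Hom(\wedge^eE,\wedge^eF)$ vanishes nowhere. This is an open condition.

Let $\varphi$ be arbitrary and let $\varphi_1,\dots,\varphi_s$ generate the $A$-module $\operatorname{Hom}(E,F)$. Let $Z\subset\operatorname{Spec}A[t_1,\dots,t_s]$ be the zero locus of $\wedge^e(\varphi+\sum t_i\varphi_i)$. Non-injective matrices have codimension $f-e+1>d$, so the fibres of $Z$ over closed points of $\operatorname{Spec}A$ have codimension greater than $d$. As $A$ is Jacobson, we get $\dim Z<s$.

For all but finitely many $c_1\in K$, the hyperplane $t_1=c_1$ contains no irreducible component of $Z$. Intersecting with it and repeating, we find arbitrarily small $c_1,\dots,c_s\in K$ such that $Z\cap\{t=c\}$ is empty. Then $\varphi+\sum c_i\varphi_i$ is an embedding.

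In general write $U=\bigcup U_m$. Global morphisms are dense among morphisms over each $U_{m'}$. Applying the affinoid case for all $m'\ge m$, we see that the global morphisms which are embeddings over $U_m$ form a dense open subset of $\operatorname{Hom}(E,F)$. We conclude by Baire's theorem. ∎

**Corollary 2.2.** *If $X$ is quasi-Stein of finite dimension, then $\operatorname{Pic}(\mathcal O(X))\simeq\operatorname{Pic}(X)$ and $\operatorname{Br}(\mathcal O(X))\simeq\operatorname{Br}(X)$.*

*Proof.* By Lemma 2.1 in weight $0$, a vector bundle of bounded rank is a direct summand of a trivial bundle. Hence global sections give a tensor equivalence between such bundles and finite projective $\mathcal O(X)$-modules (see also [Sig17, Theorem 2.30]). This equivalence preserves the Azumaya condition $\mathcal A\otimes\mathcal A^{\rm op}\xrightarrow{\sim}\mathcal End(\mathcal A)$. It also preserves the property of having trivial class, which means being the endomorphism algebra of a bundle. ∎

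### 2.2. Main theorem

**Theorem 2.3.** *Suppose that $X$ has an admissible covering by an increasing sequence of affinoids $X_m$ of dimension at most $d$. Let $\alpha\in\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$ be killed by $n$.*

1. *If $\operatorname{ind}\alpha(x)$ divides $r$ for all $x\in|X|$, then $\alpha$ is the class of an Azumaya algebra whose degree divides a power of $nr$ and depends only on $n,d,r$.*
2. *Under* (H), *the assumption of* (1) *holds for an integer $r$ which divides a power of $n$ and depends only on $n,d,K$.*

*Proof.* Let $M$ be the function defined in (3.1) below. By Proposition 4.1, every $X_m$ carries a twisted bundle of rank $M^{\circ d}(r)$, where $M^{\circ d}$ is the $d$-th iterate. By Proposition 3.1, $X$ carries one of rank $M^{\circ(d+1)}(r)$. This proves (1). Part (2) is Proposition 5.1. ∎

Theorem 1.2 follows from this and Corollary 2.2. Part (1) also gives the "if" direction of Theorem 1.3. Conversely, the degree of an Azumaya algebra kills its class and is divisible by the index at every point.

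### 2.3. Applications

**Corollary 2.4.** *Assume* (H). *Let $X$ be quasi-Stein of finite dimension, let $A=\mathcal O(X)$, and let $\mathcal F$ be a constructible étale sheaf of finite abelian groups on $\operatorname{Spec}A$. Then*
$$\mathrm H^i_{\text{ét}}(\operatorname{Spec}A,\mathcal F)\to\mathrm H^i_{\text{ét}}(X,\mathcal F^{\rm an})$$
*is bijective for $i\le2$ and injective for $i=3$.*

*Proof.* For $\mathcal F=\mu_n$ and $i\le 2$, compare the two Kummer sequences using Theorem 1.1, Theorem 1.2 and Corollary 2.2.

Next, let $\pi:\operatorname{Spec}B\to\operatorname{Spec}A$ be finite and finitely presented. Its analytification $X'\to X$ is finite, so $X'$ is quasi-Stein. Applying Kiehl's theorem to a presentation of the $A$-module $B$ gives $\mathcal O(X')=B$. Hence bijectivity for $i\le2$ holds for $\pi_*(\mathbf Z/n)$ whenever $B$ is a $K(\mu_n)$-algebra. Call a finite sum of such sheaves *induced*.

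Every constructible sheaf embeds in an induced one, by [SGA4, IX, 2.14] and descent to a noetherian subring. So it is the kernel of a map of induced sheaves, and the case $i=0$ follows. Recall also that a class of positive degree on $\operatorname{Spec}A$ dies in some larger constructible sheaf. Now let $1\le i\le3$, and assume bijectivity in degree $i-1$ for all constructible sheaves.

Let $\xi$ lie in the kernel in degree $i$. Choose $\mathcal F\subset\mathcal F'$ killing $\xi$, so that $\xi$ is the boundary of a class $\eta$ of degree $i-1$ with coefficients in $\mathcal F'/\mathcal F$. The class $\eta$ lifts to $\mathcal F'$ analytically, hence algebraically by the induction hypothesis. Thus $\xi=0$.

Let $i\le2$ and let $\xi$ be an analytic class. It becomes algebraic in an induced sheaf, so it dies in some constructible $\mathcal F'\supset\mathcal F$. It is therefore the boundary of a class of degree $i-1$, and this class is algebraic. ∎

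For instance, assume that $\mathcal O(X)$ is a domain. The Merkurjev–Suslin theorem [MS82] for its fraction field then shows that every class in $\mathrm H^2_{\text{ét}}(X,\mu_n^{\otimes2})$ is, outside the zero locus of a non-zero function, a *finite* sum of symbols of global functions.

**Corollary 2.5.** *In the situation of Corollary 2.4, let $f:Y\to\operatorname{Spec}A$ be projective and finitely presented. Then $\operatorname{Br}(Y^{\rm an})=\mathrm H^2_{\text{ét}}(Y^{\rm an},\mathbb G_m)_{\rm tors}$.*

*Proof.* The sheaves $\mathrm R^jf_*\mu_n$ are constructible [SGA4, XIV, 1.1]. They commute with analytification by proper base change and [Hub96, Theorem 3.7.2]. Corollary 2.4 and the Leray spectral sequences give $\mathrm H^2_{\text{ét}}(Y,\mu_n)\simeq\mathrm H^2_{\text{ét}}(Y^{\rm an},\mu_n)$. So every torsion class on $Y^{\rm an}$ comes from a torsion class on $Y$, to which Theorem 1.1 applies. ∎

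In the next statement $C=\mathbf C_p$ and $d\ge2$. We write $\mathbb H^d$ for the base change to $C$ of the Drinfeld space of a finite extension of $\mathbf Q_p$, and $\mathrm{Sp}_2$ for the generalized Steinberg representation, as in [GJ26].

**Corollary 2.6.** *For every $n\ge1$ we have*
$$\operatorname{Br}(\mathbb A^d_C)=0,\qquad \operatorname{Br}(\mathbb G_{m,C}^d)[n]\simeq\wedge^2(\mathbf Z/n)^d(-1),\qquad \operatorname{Br}(\mathbb H^d)[n]\simeq\mathrm{Sp}_2(\mathbf Z/n)^*(-1).$$

*Proof.* These spaces have trivial Picard group (see [GJ26, §2.3] and the references there). By Theorem 1.2, $\operatorname{Br}(X)[n]=\mathrm H^2_{\text{ét}}(X,\mu_n)$. For the first two spaces this is the cohomology of the corresponding algebraic variety. For $\mathbb H^d$, the part prime to $p$ is computed in [SS91]. The $p$-part follows from the isomorphisms $\mathrm H^i_{\text{ét}}(\mathbb H^d,\mathbf Z_p(i))\simeq\mathrm{Sp}_i(\mathbf Z_p)^*$ of [CDN21], since these groups are torsion-free. ∎

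## 3. Gluing twisted bundles

We keep the notation of §2.1 and fix $d$. For $r\ge1$ we set
$$s=r\,(n^2r^n)^d,\qquad M(r)=s\,(ns^n)^{d+1}.\tag{3.1}$$
Note that $M(r)\ge r+d$ and that $M(r)$ divides a power of $nr$.

**Proposition 3.1.** *Let $U\subset X$ have an admissible covering by a sequence of affinoids $U_1,U_2,\dots$ of dimension at most $d$. Assume either that the sequence is increasing, or that $U_i\cap U_j=\emptyset$ whenever $|i-j|\ge2$. If every $U_j$ carries a twisted bundle of rank $r$, then $U$ carries one of rank $M(r)$.*

For an affinoid $V\subset X$, let $R_k(V)$ be the Grothendieck group of twisted bundles of weight $k$ on $V$. Then $\bigoplus_{k\in\mathbf Z/n}R_k(V)$ is a commutative graded ring with $R_0(V)=K_0(\mathcal O(V))$. The proof relies on two lemmas. The first is a twisted form of the stability theorems of Serre and Bass.

**Lemma 3.2.** *Let $V$ be an affinoid of dimension at most $d$ which carries a twisted bundle $P$ of rank $r$.*

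1. *Every element of $R_1(V)$ of constant rank at least $d$ is the class of a twisted bundle.*
2. *Two twisted bundles of constant rank at least $r+d$ with the same class are isomorphic.*

*Proof.* We may assume $V$ connected. For (1), write the element as $[F]-[E]$ and take the cokernel of an embedding $E\to F$, which exists by Lemma 2.1.

For (2), suppose that $E\oplus F\simeq E'\oplus F$. By Lemma 2.1, $F$ is a direct summand of some $P^k$. Cancelling one copy of $P$ at a time, we reduce to $F=P$. So there are two embeddings $i,i':P\to G$ with cokernels $E$ and $E'$.

The maps from $\operatorname{Hom}(P,G)$ to $\operatorname{Hom}(P,E)$ and $\operatorname{Hom}(P,E')$ are split surjections. By Lemma 2.1, there is therefore a $j:P\to G$ which induces embeddings of $P$ in both $E$ and $E'$. Then $(i,j):P\oplus P\to G$ is an embedding, and
$$E\simeq P\oplus\operatorname{coker}(i,j)\simeq\operatorname{coker}j.$$
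In the same way $E'\simeq\operatorname{coker}j$. ∎

**Lemma 3.3.** *To every affinoid $V\subset X$ of dimension at most $d$ which carries a twisted bundle of rank $r$, one can attach a class $\omega_V\in R_1(V)$ of rank $M(r)$, in a way compatible with restriction to affinoid subdomains.*

*Proof.* Let $I\subset R_0(V)$ be the kernel of the rank. As $\mathcal O(V)$ is noetherian of dimension at most $d$, we have $I^{d+1}=0$ [Bas68, Chapter IX, §4]. Call $y\in R_1(V)$ *normalized* if it has rank $s$ and $y^n=s^n$.

We first construct such an element. Let $Q(T)$ be the truncation in degrees at most $d$ of the series
$$(n^2r^n)^d\,(1+T/r^n)^{-1/n}.$$
Since $n^{2k}\binom{-1/n}{k}$ is an integer, $Q$ lies in $\mathbf Z[T]$. It satisfies
$$(r^n+T)\,Q(T)^n\equiv s^n\pmod{T^{d+1}}.$$
Let $x$ be the class of a twisted bundle of rank $r$. Then $x^n-r^n\in I$, so $y=x\,Q(x^n-r^n)$ is normalized.

Now let $y$ and $y'$ be normalized, and put
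$$v=y\sum_{i=0}^{n-1}y^iy'^{\,n-1-i}\in R_0(V).$$
Then $v(y-y')=y(y^n-y'^{\,n})=0$. The rank of $v$ is $b=ns^n$, so $(v-b)^{d+1}=0$. Hence $v$ divides $b^{d+1}$, and $b^{d+1}(y-y')=0$.

Thus $\omega_V=b^{d+1}y$ does not depend on the normalized element $y$. It has rank $M(r)$. It is compatible with restriction, because the restriction of a normalized element is normalized. ∎

*Proof of Proposition 3.1.* By Lemma 3.2(1), $\omega_{U_j}$ is the class of a twisted bundle $E_j$. On the affinoid $U_j\cap U_{j+1}$, the bundles $E_j$ and $E_{j+1}$ have the same class, so they are isomorphic by Lemma 3.2(2). Choose one isomorphism for each $j$. For both types of covering, these isomorphisms determine a gluing datum with no further condition to check. ∎

## 4. A local-global principle on affinoids

**Proposition 4.1.** *Let $Y\subset X$ be an affinoid of dimension at most $d$. If $\operatorname{ind}\alpha(x)$ divides $r$ for all $x\in|Y|$, then $Y$ carries a twisted bundle of rank $M^{\circ d}(r)$.*

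We say that a compact subset of $|Y|$ is *of type $r$* if some neighbourhood of it carries a twisted bundle of rank $r$. Since $|Y|$ is Hausdorff, a finite disjoint union of compact sets of type $r$ is of type $r$. We need one lemma on points and one on discs.

**Lemma 4.2.** *If $\operatorname{ind}\alpha(x)$ divides $r$, then $\{x\}$ is of type $r$.*

*Proof.* By Huber's comparison theorem for affinoids [Hub96, §3.2], we may regard $\beta|_Y$ as a class on $\operatorname{Spec}\mathcal O(Y)$. The ring $\mathcal O_x=\varinjlim\mathcal O(V)$, where $V$ runs over the affinoid neighbourhoods of $x$, is local and henselian. Its residue field has the same absolute Galois group as $\mathcal H(x)$ [Ber93, 2.1.5, 2.3.3, 2.4.1].

The image of $\beta$ in $\mathrm H^2(\mathcal H(x),\mu_n)=\operatorname{Br}(\mathcal H(x))[n]$ is $\alpha(x)$, so it dies in an extension of degree $\operatorname{ind}\alpha(x)$. Hence $\beta$ dies on a finite étale $\mathcal O_x$-algebra of that degree. By a limit argument, it dies on a finite étale covering $V'\to V$ of that degree, for some neighbourhood $V$. The gerbe is trivial on $V'$, so $V'$ carries a twisted line bundle. A direct sum of copies of its direct image has rank $r$. ∎

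**Lemma 4.3.** *Let $L$ be a complete extension of $K$ and let $D$ be the Berkovich closed unit disc over $L$. Let $f_1,\dots,f_h\in L[T]$ be non-zero and put $g=f_1\cdots f_h$. For every $c\ge0$, the map $(|f_1|,\dots,|f_h|):D\to\mathbf R^h$ takes finitely many values on the set $\{|g|=c\}$.*

*Proof.* Extension of scalars is surjective on Berkovich spaces, so we may assume $L$ algebraically closed. We may also assume $g$ non-constant. Given $y\in D$, choose a root $a$ of $g$ for which $\rho=|T-a|(y)$ is minimal. For every root $a'$ of $g$, the ultrametric inequality and the minimality of $\rho$ give
$$|T-a'|(y)=\max(\rho,|a-a'|).$$
So all the $|f_i|(y)$ are determined by $(a,\rho)$. For fixed $a$, the value $|g|(y)$ is a strictly increasing function of $\rho$. There are therefore at most $\deg g$ pairs $(a,\rho)$ for which it equals $c$. ∎

*Proof of Proposition 4.1.* By Noether normalization there is a finite morphism $Y\to\mathbf B^d$. For $0\le k\le d$, let $\pi_k:|Y|\to|\mathbf B^k|$ be given by the first $k$ coordinates. The fibres of $\pi_d$ are finite, hence of type $r$ by Lemma 4.2. The only fibre of $\pi_0$ is $|Y|$. So it suffices to prove the following assertion:

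*If all the fibres of $\pi_k$ are of type $r'$, then all the fibres of $\pi_{k-1}$ are of type $M(r')$.*

Let $z\in|\mathbf B^{k-1}|$ and $S=\pi_{k-1}^{-1}(z)$. The fibre $D\subset|\mathbf B^k|$ above $z$ is the closed unit disc over $L=\mathcal H(z)$, and $S=\pi_k^{-1}(D)$.

The map $\pi_k$ is closed. Hence every point of $D$ has an open neighbourhood $\Omega\subset|\mathbf B^k|$ such that $\pi_k^{-1}(\Omega)$ carries a twisted bundle of rank $r'$. We may take $\Omega$ to be defined by inequalities on the absolute values of finitely many elements of $K[T_1,\dots,T_k]$. Finitely many such sets cover $D$. Let $f_1,\dots,f_h$ be the polynomials involved. Every fibre of $(|f_1|,\dots,|f_h|):D\to\mathbf R^h$ lies in one of the sets $\Omega$. This remains true after we discard the $f_i$ whose image in $L[T_k]$ is zero. Let $g$ be the product of the remaining ones, viewed also as a function on $Y$.

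By Lemma 4.3, for every $c\ge0$ the set $S\cap\{|g|=c\}$ is a finite disjoint union of compact sets of type $r'$. So it has an open neighbourhood carrying a twisted bundle of rank $r'$. By compactness, this neighbourhood contains $S\cap\{|g|=c'\}$ for all $c'$ close to $c$. We can therefore find real numbers
$$0=c_0<c_1<\dots<c_t,\qquad c_1,\dots,c_t\in|K^\times|^{\mathbf Q},\qquad c_t\ge\sup_{|Y|}|g|,$$
and open sets $W_1,\dots,W_t\subset|Y|$ carrying twisted bundles of rank $r'$, such that
$$S\cap\{c_{j-1}\le|g|\le c_j\}\subset W_j.$$

The compact set $\bigcup_j\big(\{c_{j-1}\le|g|\le c_j\}\setminus W_j\big)$ does not meet $S$. Choose an affinoid neighbourhood $V$ of $z$ which avoids its image under $\pi_{k-1}$. Then $U=\pi_{k-1}^{-1}(V)$ is an affinoid neighbourhood of $S$. It is covered by the affinoids
$$U_j=U\cap\{c_{j-1}\le|g|\le c_j\}\subset W_j,$$
and $U_i\cap U_j=\emptyset$ for $|i-j|\ge2$. By Proposition 3.1, $U$ carries a twisted bundle of rank $M(r')$. ∎

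## 5. On the index over completed residue fields

In this section we assume (H). We say that a complete extension $L$ of $K$ has *dimension at most $d$* if it contains a dense subfield which is finitely generated over $K$, of transcendence degree at most $d$. By Krasner's lemma this property passes to finite extensions. By Noether normalization it holds for $\mathcal H(x)$, when $x$ is a point of an affinoid of dimension at most $d$.

**Proposition 5.1.** *There is an integer $r$, dividing a power of $n$ and depending only on $n,d,K$, such that for every $L$ of dimension at most $d$, the index of every element of $\operatorname{Br}(L)[n]$ divides $r$.*

The proof relies on the following two lemmas.

**Lemma 5.2.** *Let $\ell$ be a prime. Put $u=\ell^{e+d}+1$ if $K$ is $C_e$, and $u=\ell^{d+1}p^{\ell+2}$ if $K$ is finite over $\mathbf Q_p$. If $L$ has dimension at most $d$, then every form $a_1x_1^\ell+\dots+a_ux_u^\ell$ with $a_i\in L^\times$ has a non-trivial zero in $L$.*

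*Proof.* The $\ell$-th powers form an open subgroup of $L^\times$. We may thus assume that the $a_i$ lie in a finitely generated extension $F$ of $K$ of transcendence degree at most $d$. If $K$ is $C_e$, then $F$ is $C_{e+d}$ by the Lang–Nagata theorem, and we are done.

Let $K$ be finite over $\mathbf Q_p$, with $|p|=p^{-1}$. Let $V_N\subset F$ be the $\mathbf Q_p$-span of the monomials of degree at most $N$ in the $a_i$. For large $N$, its dimension $h(N)$ is a polynomial in $N$ of degree at most $d$. Put $k=\ell+2$. By the choice of $u$, we can fix $N$ such that
$$u\,h(N)>\ell\,(p^k-1)\,h(\ell N+1).\tag{5.1}$$

A finite-dimensional ultrametric normed space over $\mathbf Q_p$ has an orthogonal basis. For each $i$, choose an orthogonal basis $(e_{ij})_j$ of $V_N$, scaled by powers of $p$ so that
$$p^{-\ell}<|a_ie_{ij}^\ell|\le1.$$
Consider the form of degree $\ell$ in $u\,h(N)$ variables
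$$\Phi(\varepsilon)=\sum_ia_i\Big(\sum_j\varepsilon_{ij}e_{ij}\Big)^\ell.$$
Its coefficients lie in the unit ball $\Lambda$ of $V_{\ell N+1}$, which is a free $\mathbf Z_p$-module of rank $h(\ell N+1)$. Let $\Phi_m\in\mathbf Z_p[\varepsilon]$ be its coordinates in a basis of $\Lambda$.

We claim that $\Phi(\varepsilon)\in p^k\Lambda$ for some non-zero $\varepsilon$ with entries in $\{0,1\}$. Let $z\in\mathbf Z_p$. By Lucas's theorem, $\binom{z-1}{p^k-1}$ is congruent to $1$ modulo $p$ if $p^k$ divides $z$, and to $0$ otherwise. So, modulo $p$, the polynomial
$$\Psi=\prod_m\binom{\Phi_m-1}{p^k-1}\in\mathbf Q_p[\varepsilon]$$
is the indicator function of the solutions. By (5.1) its degree is less than the number of variables, so each of its monomials omits a variable. Hence
$$\sum_{\varepsilon_{ij}\in\{0,1\}}(-1)^{\sum\varepsilon_{ij}}\,\Psi(\varepsilon)=0.$$
The solution $\varepsilon=0$ therefore cannot be the only one, which proves the claim.

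For such an $\varepsilon$, put $x_i=\sum_j\varepsilon_{ij}e_{ij}$. By orthogonality $|a_ix_i^\ell|>p^{-\ell}$ for some $i$, say $i=1$. Then $\eta=\Phi(\varepsilon)/a_1x_1^\ell$ satisfies $|\eta|<p^{-2}\le|\ell|^2$. By Hensel's lemma, $1-\eta=w^\ell$ for some $w\in L^\times$. The vector $(wx_1,x_2,\dots,x_u)$ is a non-trivial zero. ∎

The second lemma is Matzri's argument [Mat16, §3]. We include the proof in order to check that it uses only diagonal forms.

**Lemma 5.3.** *Let $L$ be a field containing a primitive $\ell$-th root of unity, over which every diagonal form of degree $\ell$ in $u$ variables has a non-trivial zero. Then every element of $\operatorname{Br}(L)[\ell]$ is a sum of fewer than $u$ symbols.*

*Proof.* Let $a,b\in L^\times$ and $q=az^\ell+bz'^{\,\ell}$ with $(z,z')\neq(0,0)$. The relations $(a,-a)=0$ and $(a,b)=(a+b,-b/a)$ show that
$$(a,b)=0\ \text{ if }q=0,\qquad (a,b)=(q,c)\text{ for some }c\in L^\times\ \text{ if }q\ne0.\tag{5.2}$$

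By [MS82], the given class is a sum $\sum_{j=1}^t(a_j,b_j)$. Take $t$ minimal. Then no partial sum $\gamma_j=\sum_{i\le j}(a_i,b_i)$ is a sum of fewer than $j$ symbols. Define diagonal forms by
$$q_0=z_0^\ell,\qquad q_j=a_jq_{j-1}+b_jz_j^\ell.$$
We show by induction on $j\ge1$ that, for every non-zero $z\in L^{j+1}$, we have $q_j(z)\ne0$ and $\gamma_j$ is the sum of $j-1$ symbols and a symbol $(q_j(z),c)$.

If $j=1$, or if $z_0=\dots=z_{j-1}=0$, this follows from (5.2) applied to $(a_j,b_j)$. Otherwise put $q=q_{j-1}(z_0,\dots,z_{j-1})$. By induction, $q\neq0$ and $\gamma_j$ is the sum of $j-2$ symbols and of
$$(q,c)+(a_j,b_j)=(q,c/b_j)+(a_jq,b_j).$$
Apply (5.2) to the last symbol, with the vector $(1,z_j)$. The case $q_j(z)=0$ is excluded by minimality, so the induction is complete.

Thus the diagonal form $q_t$ in $t+1$ variables has no non-trivial zero, and $t<u$. ∎

*Proof of Proposition 5.1.* By primary decomposition we may assume $n=\ell^k$. We show by induction on $k$ that $r=\ell^{ku}$ works, with $u$ as in Lemma 5.2. Let $\gamma\in\operatorname{Br}(L)[\ell^k]$. Adjoining $\mu_\ell$ to $L$ does not change its index. By the two lemmas, $\ell^{k-1}\gamma$ is then split by an extension $L'$ of degree dividing $\ell^u$. The index of $\gamma$ divides $[L':L]\operatorname{ind}(\gamma_{L'})$, and the induction hypothesis applies to $\gamma_{L'}$. ∎

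## 6. Period and index on Stein surfaces

In this section $X=\bigcup X_m$ is a smooth quasi-Stein space of pure dimension $2$ over $C$. Let $U\subset X$ be an affinoid. A class in $R_1(U)$ of rank divisible by $n$ has a determinant in $\operatorname{Pic}(U)$. Each point of $U(C)$ supports a unique simple twisted coherent sheaf. Since $U$ is smooth, this sheaf has a finite resolution by twisted bundles, hence a class in $R_1(U)$. Let $Z(U)$ be the subgroup generated by these classes.

**Lemma 6.1.**

1. *The group $R_1(U)$ contains a class of rank $n$ with trivial determinant.*
2. *Every class of rank $0$ with trivial determinant lies in $Z(U)$.*

*Proof.* We first prove the same statements for a $\mu_n$-gerbe on a connected smooth affine algebraic surface $S$ over $C$. There, twisted bundles and twisted coherent sheaves have the same Grothendieck group. A twisted torsion sheaf has a divisor $D$, given étale locally by its generic lengths, and its determinant is $\mathcal O(D)$. By Tsen's theorem, every integral curve in $S$ is the divisor of such a sheaf.

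By [dJ04], period and index agree over $C(S)$, so there is a twisted coherent sheaf of generic rank $n$. Adding classes of torsion sheaves with suitable signs makes its determinant trivial. This gives (1).

A class of rank $0$ is an integral combination of classes of torsion sheaves. By dévissage, such a combination is determined by its divisor, up to classes of points. If the determinant is trivial, this divisor is $\operatorname{div}f$ for some $f\in C(S)^\times$. It remains to realize $\operatorname{div}f$ by a combination whose class is zero.

Let $P$ be a twisted bundle of rank $N>0$ on $S$. The field $C(S)$ is $C_2$, so reduced norms over it are surjective. Hence $f=\det(\varphi)/h^N$ with $\varphi\in\operatorname{End}(P)$ and $0\neq h\in\mathcal O(S)$. The cokernels of $\varphi$ and of $h$ on $P$ have class zero, and the difference of their divisors is $\operatorname{div}f$. This gives (2).

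We now reduce to this case. By Elkik's algebraization theorem ([Elk73], [Tem17, Theorem 3.1.3]), we have $\mathcal O(U)=\widehat B[1/\varpi]$, where $B$ is a flat finitely presented $\mathcal O_C$-algebra with $B[1/\varpi]$ smooth. Let $B^h$ be the henselization of $B$ along $\varpi$, and put $A^h=B^h[1/\varpi]$. Then $\operatorname{Spec}A^h$ is a cofiltered limit of smooth affine $C$-schemes $S$, and $U$ is an affinoid domain in each $S^{\rm an}$. We use two facts.

- The rings $A^h$ and $\mathcal O(U)$ have the same étale cohomology with finite coefficients (Fujiwara–Gabber; see [BM21, Theorem 6.11]).
- For a smooth affine $A^h$-scheme $T$, the set $T(A^h)$ has dense image in $T(\mathcal O(U))$ [GR03, Proposition 5.4.21].

By the first fact and Huber's comparison theorem, $\mathcal G|_U$ comes from a gerbe on some $S$. This gerbe carries a twisted bundle $P$ of positive rank, by Theorem 1.1. By Lemma 2.1, every twisted bundle on $U$ is the image of an idempotent endomorphism of some $P^k|_U$. The scheme of these idempotents is smooth and affine, and close idempotents are conjugate. So the second fact shows that the bundle comes from some $S$. Applied to a scheme of trivializations, it also shows that a line bundle on $S$ which is trivial on $U$ becomes trivial further up in the system.

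Thus a class as in (2) comes from a class with trivial determinant on some $S$. We discard the components of $S$ that do not meet $U$. The others are surfaces, on which the class has rank $0$. Finally, the class of a point of $S$ restricts to the class of a point of $U$ or to zero. Both statements follow by restriction from $S$ to $U$. ∎

*Proof of Theorem 1.4.* We may assume $n\ge2$. Let $\Sigma_m\subset R_1(X_m)$ be the set of classes of rank $n$ with trivial determinant. By Lemma 6.1, it is a coset of $Z(X_m)$. The restriction $Z(X_{m+1})\to Z(X_m)$ is surjective, because $X_m(C)\subset X_{m+1}(C)$. Hence $\Sigma_{m+1}\to\Sigma_m$ is surjective, and we can choose compatible classes $x_m\in\Sigma_m$.

By Theorem 1.2 there is a twisted bundle $P$ on $X$, of some rank $N>0$. The classes $x_m+[P]$ have rank $N+n\ge N+2$. By Lemma 3.2 they are represented by bundles $E_m$ with $E_{m+1}|_{X_m}\simeq E_m$. These glue to a twisted bundle $E$ of rank $N+n$ on $X$. By Lemma 2.1 there is an embedding $P\to E$, and its cokernel is a twisted bundle of rank $n$. ∎

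## 7. Necessity of the hypotheses

**Example 7.1** (Theorem 1.2 fails without (H)). Let $p$ be odd and let $K$ be the completion of $\mathbf Q_p(u_1,v_1,u_2,v_2,\dots)$ for the Gauss norm. Put $a_j=-u_jp^{-4j}$ and $X=\mathbb A^1_K\setminus\{a_1,a_2,\dots\}$, with coordinate $t$. This is a smooth connected Stein curve, exhausted by the affinoids
$$X_m=\{|t|\le|p|^{-m},\ |t-a_j|\ge|p|^m\text{ for all }j\}.$$
On $X_m$, all but finitely many of the units $1-t/a_j$ are squares. So the sum $\sum_j(1-t/a_j)\cup(v_j)$ defines an element of $\varprojlim_m\mathrm H^2_{\text{ét}}(X_m,\mu_2)$. Lift it to $\mathrm H^2_{\text{ét}}(X,\mu_2)$, and let $\alpha$ be the resulting $2$-torsion class in $\mathrm H^2_{\text{ét}}(X,\mathbb G_m)$.

At the point $t=p^{-4m-2}$, the element $1-t/a_j$ is $u_j$ times a square for $j\le m$, and a square for $j>m$. The value of $\alpha$ there is $\sum_{j\le m}(u_j,v_j)$. Its index is $2^m$, since the corresponding product of generic quaternion algebras over the residue field is a division algebra. By Theorem 1.3, $\alpha\notin\operatorname{Br}(X)$.

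**Example 7.2** (Non-torsion classes on a smooth affinoid). Gilles and Junger expect the $\mathbb G_m$-cohomology to be torsion in degrees at least $2$ for a large class of smooth affinoids. This class does not contain all of them.

Over $\mathbf C_p$, let $Y$ be the affinoid obtained by removing an open residue disc from a Tate curve. The Tate uniformization gives a connected $\mathbf Z$-covering of $Y$, with class $e\in\mathrm H^1_{\text{ét}}(Y,\mathbf Z)$. Let $Q\subset\mathbb P^1\times\mathbb P^1$ be the smooth affinoid of pairs of points with distinct reductions, and let $\mathcal L$ be the pullback of $\mathcal O(1)$ by the first projection. Consider
$$\alpha=e\cup[\mathcal L]\in\mathrm H^2_{\text{ét}}(Y\times Q,\mathbb G_m).$$

Let $\ell\ne p$. The map $Y\times Q\to Y\times\mathbb P^1$ is a locally trivial fibration in closed discs, so it induces an isomorphism on cohomology with coefficients in $\mu_{\ell^k}$. The Kummer boundary of $\alpha$ is $\pm e\cup c_1(\mathcal L)$. By the projective bundle formula it has the same order as $e$ modulo $\ell^k$, namely $\ell^k$. As $k$ is arbitrary, $\alpha$ is not torsion.

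**Remark 7.3** (Higher degrees). Suppose that the map of Corollary 2.4 were always surjective over $\mathbf C_p$, in some degree $i\ge3$ and with coefficients $\mathbf Z/\ell$, where $\ell\ne p$. Let $Y_j$ be a sequence of connected smooth affine varieties of dimension $d$ over $\overline{\mathbf F}_p$, with classes $\gamma_j\in\mathrm H^i_{\text{ét}}(Y_j,\mathbf Z/\ell)$. Lift $Y_j$ to an affinoid $X_j$ with good reduction.

The $\gamma_j$ define a class on the quasi-Stein space $\coprod_jX_j$. This class would come from a scheme of finite type, so it would be split at every point by an extension of bounded degree. Evaluating at the Gauss points and passing to residue fields, we would find that the $\gamma_j$ are split by extensions of the fields $\overline{\mathbf F}_p(Y_j)$ of bounded degree. For odd $\ell$ and $3\le i\le d$, we know of no such bound.
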